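\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[authoryear]{natbib}
\usepackage{enumerate}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{\bf Remark}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\up}{\mathbb{P}_{1}^{\uparrow}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tx}{T_{\infty}^{+}}
\newcommand{\Hz}{$\mathbb{H}_{0}$}
\newcommand{\Hs}{$\mathbb{H}_{*}$}

\begin{document}

\title{On the speed of explosion of continuous-state nonlinear branching processes with arbitrary rate functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how a time-changed spectrally positive L\'evy process with finite positive mean approaches its explosion time. For an arbitrary rate function we give a necessary and sufficient condition for the explosion to follow some deterministic curve, and a second one for this curve to be the one predicted by the mean drift. If the rate per individual is almost increasing, we prove almost sure convergence along an explicit curve. The main tool is a necessary and sufficient condition for a sequence of perpetual integrals to be asymptotically deterministic.
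\end{abstract}

\section{Introduction}

A continuous-state branching process models a population whose individuals reproduce independently. By Lamperti's representation, it is a spectrally positive L\'evy process $\xi$ run at a speed proportional to its position. Running $\xi$ at a general speed $R$ produces a continuous-state nonlinear branching process $X$. Power functions $R$ were studied in \cite{Li19}, general functions in \cite{FLZ21}, and a wider class of models in \cite{LYZ19}. The boundary behaviour at infinity of time-changed L\'evy processes is classified in \cite{BDS24}.

Suppose that $\xi$ has mean $\gamma\in(0,\infty)$. Then $X$ can explode exactly when
\begin{equation}\label{phi}
\varphi(x):=\frac1\gamma\int_x^\infty\frac{dy}{R(y)}
\end{equation}
is finite; see \cite{DK16} and \cite{LZ21}. Let $\Tx$ be the explosion time. The main theorem of \cite{LZ21} (Theorem 3.6, or Theorem 3 of the arXiv version) states that, given explosion, $X(\Tx-t)/\varphi^{-1}(t)\to1$ in probability as $t\to0+$, provided that
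\begin{equation}\label{LZ}
\lim_{y\to\infty}\frac{\varphi(x+y)}{\varphi(y)}=e^{-\lambda x}\quad\text{for some $\lambda\geq0$ and all $x>0$}
\end{equation}
and
\begin{equation}\label{PI}
\liminf_{x\to\infty}\frac{\varphi(x)}{\varphi(hx)}>1\quad\text{for all $h>1$}.
\end{equation}
The second condition is automatic if $\lambda>0$. That paper points out the difficulty of treating rate functions with arbitrary behaviour at infinity. Later, \cite{LFZ24} obtained limits in law and in probability when both $R$ and the Laplace exponent of $\xi$ vary regularly, allowing an infinite mean. For the related problem of coming down from infinity, \cite{FLZ21} prove almost sure limits for regularly varying $R$ under further conditions on $R$ and on the jumps. All these results on speeds give sufficient conditions.

In this paper we settle the question of convergence in probability for every $\xi$ with finite mean that is not a subordinator, and for every rate function. Theorem \ref{thm:1} gives one integral test for the existence of a deterministic speed of explosion and another for $\varphi^{-1}$ to be such a speed. The tests differ only in that the first uses the function $s^2\wedge1$ and the second $s^2\wedge s$. All three possible outcomes occur, even for nondecreasing $R$: the speed may be $\varphi^{-1}$, it may be a different curve, or it may not exist. Theorem \ref{thm:2} gives almost sure convergence whenever $R(x)/x$ is almost increasing, with no regular variation and no moment beyond the first. In particular, the limit of \cite{LZ21} holds almost surely throughout the regime $\lambda>0$, and for every regularly varying $R$ of index greater than one.

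As in \cite{BMR16}, \cite{FLZ21} and \cite{LZ21}, we locate the process by inverting a family of random times indexed by the level. We use the total time spent above the level, which is a perpetual integral of $\xi$. Its mean and variance can be dominated by rare large jumps, so a moment computation does not give a sharp condition. We work instead with its characteristic function, viewed as a function of the starting point. The Feynman--Kac equation for this function truncates large jumps automatically. This leads to Proposition \ref{prop:1}, an analogue for perpetual integrals of the Kolmogorov--Feller criterion for the weak law of large numbers.

Section 2 collects the facts needed on $\xi$, states the criterion for perpetual integrals and defines $X$. Section 3 contains the main results and examples. Section 4 contains the proofs.

\section{Spectrally positive L\'evy processes and nonlinear branching processes}

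Throughout, $\xi$ is a L\'evy process without negative jumps which is not a subordinator and has mean $\gamma\in(0,\infty)$. Its law when started at $y$ is $\bP_y$, and $\bP=\bP_0$. Thus
\[
\psi(s):=\log\bE\big(e^{-s\xi_1}\big)=-\gamma s+\frac{\sigma^2}{2}s^2+\int_{(0,\infty)}(e^{-sz}-1+sz)\,\Pi(dz),\quad s\geq0,
\]
has a unique zero $p$ in $(0,\infty)$. Let $\Phi$ be the right inverse of $\psi$, and put $\bar\Pi(z):=\Pi((z,\infty))$. Write $\tau_y^+$, $\tau_y^-$ and $\tau^{\{y\}}$ for the first times at which $\xi$ is above, below and at $y$.

We use the following standard facts; see Chapters II and VII of \cite{Ber96} and Chapter 8 of \cite{Kyp14}. The scale function $W$ vanishes on $(-\infty,0)$, is continuous on $[0,\infty)$ and positive on $(0,\infty)$, and $e^{-py}W(y)\uparrow\Phi'(0)<\infty$ as $y\to\infty$. For $x>0$ we have $\bP_x(\tau_0^-<\infty)=e^{-px}$, and the process killed at $\tau_0^-$ has potential density
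\begin{equation}\label{killed}
e^{-px}W(y)-W(y-x),\quad y>0.
\end{equation}
The unkilled process has potential density $u(r)=\Phi'(0)e^{pr}-W(r)$, that is,
\[
Ug(y):=\bE_y\int_0^\infty g(\xi_t)\,dt=\int_\bR u(r-y)g(r)\,dr.
\]
Moreover,
\begin{equation}\label{hit}
\bP(\tau^{\{r\}}<\infty)=\frac{u(r)}{\Phi'(0)}>0\quad(r\neq0),\qquad u(r)\leq\Phi'(0)e^{p(r\wedge0)}.
\end{equation}
The overshoot $\xi(\tau_x^+)-x$ converges in law as $x\to\infty$; see Lemma 3 of \cite{BS11}.

Our first lemma is of a classical type. Its proof uses Wiener's lemma in the way introduced into renewal theory by \cite{EFP49}; see also \cite{Rog77}.

\begin{lem}\label{lem:u}
There is a finite signed measure $k$ on $\bR$ with $u(r)=k((-\infty,r])$. In addition, $u(\infty)=1/\gamma$, $\inf_{r\geq0}u(r)>0$, and $\int e^{-sv}k(dv)=-s/\psi(s)$ for $0<s<p$.
\end{lem}

For a Borel function $f\geq0$ define the perpetual integral
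\[
I(f):=\int_0^\infty f(\xi_t)\,dt.
\]
Let $\mathscr A_x$ be the $\sigma$-field generated by all $I(f)$ with $f=0$ on $(-\infty,x]$. Put $\up:=\bP_1(\,\cdot\,|\,\tau_0^-=\infty)$.

\begin{lem}\label{lem:tv}
As $x\to\infty$,
\[
\sup_{y\leq x/4}\ \sup_{B\in\mathscr A_x}|\bP_y(B)-\bP(B)|\to0
\quad\text{and}\quad
\sup_{B\in\mathscr A_x}|\up(B)-\bP(B)|\to0.
\]
\end{lem}

Let $\Pi_*$ be the restriction of $\Pi$ to $(1,\infty)$ plus a unit mass at $1$. The unit mass stands for the Gaussian part and the small jumps, and is included even when these are absent. Set
\[
g_0(s):=s^2\wedge1,\qquad g_1(s):=s^2\wedge s,
\]
and, for integrable $f\geq0$ and $i=0,1$,
\[
D_i(f):=\int_\bR dy\int\Pi_*(dz)\,g_i\Big(\int_y^{y+z}f(r)\,dr\Big).
\]
Clearly $D_0\leq D_1$, both are nondecreasing in $f$, and $D_i(\theta f)\leq(1\vee\theta^2)D_i(f)$ for $\theta>0$.

\begin{prop}\label{prop:1}
Let $f_n\geq0$ be integrable and vanish on $(-\infty,x_n]$, where $x_n\to\infty$.
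\begin{enumerate}[(A)]
\item There are constants $c_n$ with $I(f_n)-c_n\to0$ in $\bP$-probability if and only if $D_0(f_n)\to0$.
\item $I(f_n)-\gamma^{-1}\int f_n\to0$ in $\bP$-probability if and only if $D_1(f_n)\to0$.
\end{enumerate}
\end{prop}

We now define $X$. Let $R:(0,\infty)\to(0,\infty)$ be a Borel function such that $\omega:=1/R$ is locally bounded. Put $\eta(t):=\int_0^t\omega(\xi_s)\,ds$ for $t\leq\tau_0^-$, and $X(t):=\xi(\eta^{-1}(t))$ for $t<\eta(\tau_0^-)$. We always assume the explosion condition
\begin{center}
\Hz:\quad $\displaystyle\int^\infty\frac{dy}{R(y)}<\infty$.
\end{center}
Since $u$ is bounded, $X$ then explodes at the finite time $\Tx=\eta(\infty)$ almost surely on $\{\tau_0^-=\infty\}$. So $\up$ is the law of the process started at $1$ and conditioned to explode. The initial value $1$ plays no special role, and we set $X(t)=1$ for $t<0$.

For $x,t>0$ define
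\[
A(x):=I(\omega\one_{(x,\infty)})\quad\text{and}\quad\Lambda(t):=\inf\{x>0:A(x)\leq t\}.
\]
Under $\up$, $A(x)$ is the time that $X$ spends above $x$ before exploding. The function $A$ is positive, right-continuous and decreases to $0$. Hence $\Lambda(t)\to\infty$ as $t\to0+$, and
\begin{equation}\label{inv}
\Lambda(t)\leq x\quad\text{if and only if}\quad A(x)\leq t.
\end{equation}

\begin{lem}\label{lem:inv}
$\up$-almost surely, $X(\Tx-t)\sim\inf_{0<s<t}X(\Tx-s)\sim\Lambda(t)$ as $t\to0+$.
\end{lem}

\section{Main results}

We call a deterministic function $v$ a \textit{speed of explosion} if
\[
X(\Tx-t)/v(t)\to1\quad\text{in $\up$-probability as $t\to0+$}.
\]
By Lemma \ref{lem:inv}, every statement below also holds with $\inf_{0<s<t}X(\Tx-s)$ in place of $X(\Tx-t)$. For $x>0$, $h>1$ and $i=0,1$, put
\[
\mathcal D_i(x,h):=\int_\bR dy\int\Pi_*(dz)\,
g_i\Big(\frac{\varphi(x\vee y)-\varphi(x\vee(y+z))}{\varphi(x/h)-\varphi(x)}\Big).
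\]
The numerator is the time above $x$ that the flow $\dot x=\gamma R(x)$ would save by jumping from $y$ to $y+z$. The denominator is the time that the flow needs to go from $x/h$ to $x$.

\begin{thm}\label{thm:1}
Suppose that $p,\gamma\in(0,\infty)$ and \Hz\ holds.
\begin{enumerate}[(A)]
\item A speed of explosion exists if and only if
\[
\lim_{x\to\infty}\mathcal D_0(x,h)=0\quad\text{for every $h>1$}.
\]
In that case a median of $X(\Tx-t)$ under $\up$ is a speed.
\item The function $\varphi^{-1}$ is a speed of explosion if and only if
\[
\lim_{x\to\infty}\mathcal D_1(x,h)=0\quad\text{for every $h>1$}.
\]
\end{enumerate}
\end{thm}

In two broad situations the tests coincide and do not involve $\Pi$.

\begin{cor}\label{cor:1}
Suppose in addition that \eqref{PI} holds. Then a speed of explosion exists if and only if
\begin{equation}\label{c1}
\varphi(x)-\varphi(x+1)=o\big(\varphi(x/h)\big)\quad\text{as $x\to\infty$, for every $h>1$},
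\end{equation}
and in that case $\varphi^{-1}$ is a speed.
\end{cor}

\begin{cor}\label{cor:2}
A speed of explosion can exist only if
\begin{equation}\label{c2}
\lim_{x\to\infty}\frac{\sum_{j\geq0}\big(\varphi(x+j)-\varphi(x+j+1)\big)^2}{\big(\varphi(x/h)-\varphi(x)\big)^2}=0\quad\text{for every $h>1$}.
\end{equation}
Conversely, if \eqref{c2} holds and $\int_1^\infty z^2\,\Pi(dz)<\infty$, then $\varphi^{-1}$ is a speed.
\end{cor}

\begin{rmk}
Corollary \ref{cor:1} contains the theorem of \cite{LZ21} on the speed of explosion. If $\lambda=0$ in \eqref{LZ}, the left side of \eqref{c1} is already $o(\varphi(x))$. If $\lambda>0$, then $\varphi(x)=o(\varphi(x/h))$, which gives both \eqref{PI} and \eqref{c1}. The last argument also covers rates such as $R(x)=e^{x^2}$, for which \eqref{LZ} fails.
\end{rmk}

For almost sure convergence we use the following condition.
\begin{center}
\Hs:\quad there is $C<\infty$ with $\displaystyle j\int_j^{j+1}\frac{dy}{R(y)}\leq C\,l\int_l^{l+1}\frac{dy}{R(y)}$ for all integers $j\geq l\geq1$.
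\end{center}
It holds if $R(x)/x$ is almost increasing, that is, if $R(y)/y\geq cR(x)/x$ for some $c>0$ and all large $y\geq x$. For $x>1/p$ define
\[
\gamma_*(x):=-x\psi(1/x)\quad\text{and}\quad\varphi_*(x):=\int_x^\infty\frac{dy}{\gamma_*(y)R(y)}.
\]
The function $\varphi_*$ is the one used in \cite{LFZ24}. Note that
\begin{equation}\label{gam}
\gamma-\gamma_*(y)=\frac{\sigma^2}{2y}+\int_0^\infty(1-e^{-z/y})\bar\Pi(z)\,dz\ \downarrow\ 0\quad\text{as $y\to\infty$}.
\end{equation}

\begin{thm}\label{thm:2}
Suppose that $p,\gamma\in(0,\infty)$ and that \Hz\ and \Hs\ hold. Then
\[
\lim_{t\to0+}\frac{X(\Tx-t)}{\varphi_*^{-1}(t)}=1\quad\text{$\up$-almost surely}.
\]
If either \eqref{PI} holds or $\int_1^\infty z\log z\,\Pi(dz)<\infty$, then $\varphi_*$ may be replaced by $\varphi$.
\end{thm}

\begin{rmk}
Both \Hs\ and \eqref{PI} hold if $R$ varies regularly with index greater than one. They also hold under \eqref{LZ} with $\lambda>0$, since the ratio of consecutive terms of $j\int_j^{j+1}\omega$ then tends to $e^{-\lambda}$. In that case $X(\Tx-t)/(-\log t)\to1/\lambda$ almost surely. The passage from $\varphi$ to $\varphi_*$ parallels the norming of supercritical branching processes by \cite{Sen68}, \cite{Hey70} and \cite{Grey74}.
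\end{rmk}

\begin{rmk}[A nondecreasing rate with no speed]
Let $x_0=2$ and $x_{n+1}=x_n^3$. Take $R=1$ on $(0,2)$ and $R=2^nx_{n+1}$ on $[x_n,x_{n+1})$. Then \Hz\ holds. For $x=2x_n$ and $h=2$, the ratio in \eqref{c2} is at least $(x_n^3-2x_n)/x_n^2\to\infty$. So there is no speed of explosion, whatever $\xi$ is.
\end{rmk}

\begin{rmk}[A speed different from $\varphi^{-1}$]\label{rmk:ex}
Suppose that $\bar\Pi(z)\sim c/(z\log^2z)$ with $c>0$, and that $R(x)=x(\log x)^\beta$ for large $x$, with $\beta>1$. Then \Hz\ and \Hs\ hold. By \eqref{gam}, $\gamma-\gamma_*(y)\sim c/\log y$. Therefore
\[
\varphi_*(x)-\varphi(x)\sim\frac{c}{\beta\gamma^2}(\log x)^{-\beta},
\quad\text{whereas}\quad
\varphi(x/h)-\varphi(x)\sim\frac{\log h}{\gamma}(\log x)^{-\beta}.
\]
Theorem \ref{thm:2} now gives $X(\Tx-t)/\varphi^{-1}(t)\to e^{c/(\beta\gamma)}>1$ almost surely.
\end{rmk}

\begin{rmk}[A regularly varying rate with no speed]
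Keep $\Pi$ as in Remark \ref{rmk:ex}, and let $R(x)=x(\log x)^{4+2\sin\log\log x}$ for large $x$. This function varies regularly with index $1$ and satisfies \Hz. Define $x_n$ and $y_n$ by $\log\log x_n=2\pi n+\pi/2$ and $\log\log y_n=2\pi n+3\pi/2$, and put $L_n:=\log x_n\asymp\log y_n$. Then $\varphi(x_n/2)-\varphi(x_n)\asymp L_n^{-6}$, while $\varphi(y)-\varphi(y+y_nL_n^{-3})\asymp L_n^{-5}$ uniformly for $y\in[y_n,2y_n]$. Hence, for large $n$,
\[
\mathcal D_0(x_n,2)\geq y_n\bar\Pi(y_nL_n^{-3})\asymp L_n\to\infty,
\]
and there is no speed. Theorem 1.2(2) in the arXiv version of \cite{LFZ24} asserts that $\varphi_*^{-1}$ is a speed when $R$ and $-\psi$ both have index $1$. The example shows that this case needs a further assumption. When $\gamma<\infty$, \Hs\ is enough.
\end{rmk}

\begin{rmk}
We do not claim that \Hs\ is necessary for almost sure convergence. The case $\gamma=\infty$ is not treated here, because our proofs use $\inf_{r\geq0}u(r)>0$.
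\end{rmk}

\section{Proofs}

Let $0=\be_0<\be_1<\be_2<\cdots$ be the arrival times of a rate one Poisson process independent of $\xi$. Put $\be:=\be_1$ and $Z:=\xi_\be-\xi_0$, so that $\bE Z=\gamma$. By the Wiener--Hopf factorization, $Z$ is distributed as a nonnegative variable minus an independent exponential variable. So its negative part has all moments, and $Z$ has a density $q$ of bounded variation. In particular,
\begin{equation}\label{dri}
\sum_{j\in\mathbb Z}\ \sup_{[j,j+1]}q<\infty.
\end{equation}
Let $\vartheta(r):=\one_{[0,\infty)}(r)-\bP(Z\leq r)$, so that $\int\vartheta=\gamma$ and $\int|\vartheta|=\bE|Z|$. For $g$ bounded or integrable put
\[
Pg(y):=\bE\,g(y+Z),\qquad Kg(y):=\bE\int_y^{y+Z}g(r)\,dr=\int\vartheta(r)g(y+r)\,dr.
\]
Then $U=\sum_{j\geq1}P^j=P+PU$, and Fubini's theorem gives
\begin{equation}\label{K}
\int_a^b(g-Pg)(y)\,dy=Kg(a)-Kg(b).
\end{equation}
The letters $c$ and $C$ denote positive constants that may change from line to line. Until Section \ref{sec:as} they depend only on the law of $\xi$.

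\subsection{Proofs of Lemmas \ref{lem:u}, \ref{lem:tv} and \ref{lem:inv}}

\begin{proof}[Proof of Lemma \ref{lem:u}]
The Fourier transform of $\vartheta$ is $\hat\vartheta(\lambda)=(\hat q(\lambda)-1)/(\ii\lambda)$, with $\hat\vartheta(0)=\gamma$. It has no real zero, because $|\hat q(\lambda)|<1$ for $\lambda\neq0$. The measure $\nu(dr):=\delta_0(dr)+(\vartheta(r)-q(r))\,dr$ has transform $(1-\ii\lambda)\hat\vartheta(\lambda)\neq0$. By Wiener's lemma it has a convolution inverse $\nu^{-1}$, which is a finite signed measure of total mass $1/\gamma$.

We have $u-q*u=q$ almost everywhere, and $\vartheta=\one_{[0,\infty)}-q*\one_{[0,\infty)}$. Hence $\vartheta*u=\bP(Z\leq\cdot)$, and
\[
u=\nu^{-1}*\big(q+\bP(Z\leq\cdot)\big)\quad\text{almost everywhere}.
\]
The right side has bounded variation and tends to $1/\gamma$ at $\infty$. Since $u$ is right-continuous and $u(-\infty)=0$, this gives $k$ and the value of $u(\infty)$.

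On $[0,\infty)$ the function $u$ is continuous. It is positive there by \eqref{hit} and the bound $u(0)\geq e^{-p}u(1)$. So its infimum is positive. Finally, for $0<s<p$,
\[
\int e^{-sv}k(dv)=s\int e^{-sr}u(r)\,dr=s\int_0^\infty e^{t\psi(s)}dt=-\frac{s}{\psi(s)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tv}]
Let $\rho$ be the limiting overshoot law and let $\tau:=\tau_{x/2}^++\be$. All limits in this paragraph are uniform in $y\leq x/4$. Under $\bP_y$, the overshoot at $x/2$ converges in law to $\rho$. Since translation is continuous in $L^1$, the law of $\xi_\tau-x/2$ converges in total variation to $\rho*q$. By tightness, $\bP_y(\sup_{t\leq\tau}\xi_t>x)\to0$. Outside this event, deleting the path before $\tau$ changes none of the variables generating $\mathscr A_x$. So, uniformly in $B\in\mathscr A_x$,
\[
\bP_y(B)=\int\bP_{x/2+r}(B)\,(\rho*q)(r)\,dr+o(1).
\]
This proves the first assertion.

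The strong Markov property at $\tau_0^-$ gives
\[
\big|\bP_1(B)-(1-e^{-p})\up(B)-e^{-p}\bP(B)\big|\leq\bP_1(\tau_x^+<\tau_0^-<\infty)\leq e^{-px},
\]
and the second assertion follows from the first.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:inv}]
Let $s:=\eta^{-1}(\Tx-t)$. Then $X(\Tx-t)=\xi_s$ and $t=\int_s^\infty\omega(\xi_r)\,dr$, and $s\to\infty$ as $t\to0+$. Fix $h>1$. Since $\xi_r/r\to\gamma$ almost surely, for large $s$ we have
\[
\sup_{r\leq s}\xi_r\leq h\xi_s\quad\text{and}\quad\inf_{r\geq s-1}\xi_r>\xi_s/h.
\]
Thus $A(h\xi_s)\leq t<A(\xi_s/h)$, and \eqref{inv} gives $\xi_s/h<\Lambda(t)\leq h\xi_s$. Also $\inf_{r>s}\xi_r\in[\xi_s/h,\xi_s]$. Let $h\downarrow1$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:1}}

We begin with some general bounds. By \eqref{hit} and Lemma \ref{lem:u},
\begin{equation}\label{supU}
c\int g\leq\sup_yUg(y)\leq C\int g\quad\text{for all Borel $g\geq0$}.
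\end{equation}
The Markov property gives Kac's formula
\begin{equation}\label{kac}
\bE\big(I(f)I(g)\big)=\iint f(r)g(s)\big(u(r)u(s-r)+u(s)u(r-s)\big)\,dr\,ds.
\end{equation}
By translation, $\bE_yI(g)^2\leq C(\int g)^2$ for all $y$. The Paley--Zygmund inequality then shows that, for $a>0$,
\begin{equation}\label{PZ}
0\leq V\leq I(g),\ \ \bE_yV\geq a\!\int\! g>0
\quad\Longrightarrow\quad
\bP_y\Big(V\geq\frac a2\int g\Big)\geq ca^2.
\end{equation}

Fix an integrable $f\geq0$. Write $I:=I(f)$ and $I_t:=\int_0^tf(\xi_s)\,ds$. With $\|\cdot\|_2$ denoting the norm of $L^2(\bR,dy)$, put for $y,z\in\bR$
\[
F(y,z):=\Big|\int_y^{y+z}f\Big|,\quad \alpha:=\sup_yF(y,1),\quad\|f\|:=\|F(\cdot,1)\|_2,
\]
and $G_i(z):=\int g_i(F(y,z))\,dy$. Thus $D_i(f)=\int G_i\,d\Pi_*$. Covering by unit intervals gives, for any $x\in\bR$,
\begin{equation}\label{cover}
F(y,z)\leq(1+|z|)\alpha,\quad\|F(\cdot,z)\|_2\leq(1+|z|)\|f\|,\quad\|f\|^2\asymp\sum_{j\in\mathbb Z}F(x+j,1)^2,
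\end{equation}
with absolute constants. One half of any unit interval carries at least half of its mass, so $\|f\|^2\geq G_0(1)\geq\frac12(1\wedge\frac{\alpha^2}4)$. Also $\|f\|^2=G_0(1)$ if $\alpha\leq1$. Hence, along any sequence of functions,
\begin{equation}\label{small}
D_0(f)\to0\quad\Longrightarrow\quad\|f\|\to0\quad\Longrightarrow\quad\alpha\to0.
\end{equation}
Next, $\bE_yI_\be=Pf(y)$ and $\bE_yI_\be^2=2P(fPf)(y)$. By \eqref{dri} we have $Pf\leq C\alpha$, and Young's inequality for sequences gives $\int fPf\leq C\sum_jF(j,1)^2$. Therefore
\begin{equation}\label{Ie}
\sup_y\bE_yI_\be^2\leq C\alpha^2\quad\text{and}\quad\int\bE_yI_\be^2\,dy\leq C\|f\|^2.
\end{equation}

\begin{lem}\label{lem:G}
For $i=0,1$ we have $cD_i(f)\leq\bE\,G_i(Z)\leq CD_i(f)$.
\end{lem}

\begin{proof}
The function $G=G_i$ is even, and nondecreasing on $[0,\infty)$. Since $\sqrt{g_i}$ is nondecreasing and subadditive, Minkowski's inequality shows that $\sqrt G$ is subadditive on $\bR$. In particular, $G(z)\leq(1+|z|)^2G(1)$.

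Separate the jumps larger than one and write $Z=Z'+J_1+\dots+J_N$. Here $Z'$ and $N$ have finite second moments. The $J_l$ are independent of each other and of $(Z',N)$, with law proportional to $\Pi$ on $(1,\infty)$. The upper bound follows from $G(Z)\leq2G(Z')+2N\sum_{l\leq N}G(J_l)$.

For the lower bound, first $\bE\,G(Z)\geq\bP(Z\leq-1)G(1)$. If $\bar\Pi(1)>0$, choose $M$ so that $\{N=1,|Z'|\leq M\}$ has positive probability. This event is independent of $J_1$, and on it $G(J_1)\leq2G(Z)+2(1+M)^2G(1)$. So $\bE\,G(J_1)\leq C\,\bE\,G(Z)$.
\end{proof}

We now introduce the characteristic function. Put
\begin{align*}
H(y)&:=\bE_ye^{\ii I}, & S(y,z)&:=\int_y^{y+z}f(r)H(r)\,dr,\\
\Gamma(y)&:=\bE_y\big|e^{\ii I_\be}H(\xi_\be)-H(y)\big|^2, & Q(y)&:=\bE|H(y+Z)-H(y)|^2.
\end{align*}

\begin{lem}\label{lem:H}
For all $y,z\in\bR$,
\begin{gather}
1-|H(y)|^2=\Gamma(y)+U\Gamma(y),\qquad\big|\sqrt{\Gamma(y)}-\sqrt{Q(y)}\big|^2\leq\bE_yI_\be^2,\label{H1}\\
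H(y)-H(y+z)=\ii\int S(y+v,z)\,k(dv),\label{H2}\\
|S(y,z)|\leq F(y,z)\wedge C(1+\alpha),\label{H3}\\
\|S(\cdot,z)\|_2\leq C\|H(\cdot+z)-H\|_2+C\|f\|.\label{H4}
\end{gather}
\end{lem}

\begin{proof}
Let $\mathscr G_j$ be generated by $\be_1,\dots,\be_j$ and the path up to $\be_j$. The bounded martingale $\bE_y(e^{\ii I}|\mathscr G_j)=e^{\ii I_{\be_j}}H(\xi_{\be_j})$ starts at $H(y)$ and converges to $e^{\ii I}$. Its increments are orthogonal, so $1-|H|^2=\sum_{j\geq0}P^j\Gamma$. The second part of \eqref{H1} is the triangle inequality in $L^2(\bP_y)$.

Let $w:=fH$. Taking expectations in $e^{\ii I}-1=\ii\int_0^\infty f(\xi_t)e^{\ii(I-I_t)}dt$ gives the Feynman--Kac equation $H=1+\ii Uw$. Since $Uw(y)=\int k(dv)\int_{y+v}^\infty w$, we obtain \eqref{H2}.

The same equation gives $H-PH=\ii Pw$, that is, $\ii w=(H+\ii w)-P(H+\ii w)$. By \eqref{K},
\[
\ii S(y,z)=KH(y)-KH(y+z)+\ii Kw(y)-\ii Kw(y+z).
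\]
Here $|KH|\leq\bE|Z|$ and $\|KH-KH(\cdot+z)\|_2\leq\bE|Z|\,\|H-H(\cdot+z)\|_2$. Also $|Kw(y)|\leq\bE F(y,Z)$, so \eqref{cover} gives $|Kw|\leq C\alpha$ and $\|Kw\|_2\leq C\|f\|$. Together with the trivial bound $|S|\leq F$, this proves \eqref{H3} and \eqref{H4}.
\end{proof}

In the rest of this subsection $f=f_n$. We usually suppress the index $n$, and all limits are taken as $n\to\infty$. Let $m(y)$ be the smallest median of $I$ under $\bP_y$. Consider the property
\begin{equation}\label{U}
\sup_{y\in\bR}\bP_y\big(|I-m(y)|>\varepsilon\big)\leq\varepsilon\quad\text{for some sequence $\varepsilon=\varepsilon_n\to0$}.
\end{equation}
It implies $|H-e^{\ii m}|\leq3\varepsilon$. Conversely, \eqref{U} holds as soon as
\begin{equation}\label{U2}
\inf_{y\in\bR}|\bE_ye^{\ii\theta I}|\to1\quad\text{for every $\theta>0$}.
\end{equation}
Indeed, let $I'$ be an independent copy of $I$. Under \eqref{U2}, $I-I'\to0$ in probability along any sequence of starting points, and the symmetrization inequality bounds $\bP_y(|I-m(y)|\geq a)$ by $2\bP_y(|I-I'|\geq a)$.

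\begin{lem}\label{lem:m}
Suppose that \eqref{U} holds. Then $\|f\|\to0$ and $\int Q\to0$. Moreover, uniformly in $y\in\bR$ and $z>0$,
\begin{equation}\label{med}
cF(y,z)-o(1)\leq m(y)-m(y+z)\leq CF(y,z)+o(1).
\end{equation}
\end{lem}

\begin{proof}
If $\tau$ is a stopping time with $\xi_\tau=y'$ on $\{\tau<\infty\}$, then \eqref{U} and the strong Markov property give
\begin{equation}\label{stop}
\bP_y\big(\tau<\infty,\ |I_\tau-m(y)+m(y')|>2\varepsilon\big)\leq2\varepsilon.
\end{equation}

First let $\tau$ be the first return to $y$ after $\tau^{\{y+2\}}$. Put $g:=f\one_{(y+1,y+2)}$ and $V:=\one_{\{\tau<\infty\}}\int_0^\tau g(\xi_t)\,dt$. Keeping only the part of the path after $\tau^{\{y+2\}}$, we get from \eqref{killed}
\[
\bE_yV\geq\bP(\tau^{\{2\}}<\infty)\int_{y+1}^{y+2}f(r)\,e^{-2p}W(r-y)\,e^{-p(r-y)}dr\geq cF(y+1,1).
\]
By \eqref{PZ}, the event $\{\tau<\infty,\ I_\tau\geq cF(y+1,1)\}$ has probability at least $c$. The law of $\tau$ under $\bP_y$ depends on neither $y$ nor $n$. So, by \eqref{stop} with $y'=y$, there is a constant $M$ such that for large $n$ and all $y$,
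\[
\bP_y\big(\tau\leq M,\ cF(y+1,1)\leq I_\tau\leq1\big)\geq c/2.
\]
Given the path up to $\tau$ and the event $\{\tau<\be\}$, the variable $e^{\ii I_\be}H(\xi_\be)$ has mean $e^{\ii I_\tau}H(y)$. Jensen's inequality therefore gives, for large $n$,
\[
\Gamma(y)\geq|H(y)|^2\,\bE_y\big(e^{-\tau}|e^{\ii I_\tau}-1|^2\big)\geq cF(y+1,1)^2.
\]
By \eqref{H1} and \eqref{supU}, $\int\Gamma\leq C\sup(1-|H|^2)\to0$. Hence $\|f\|\to0$ and $\alpha\to0$. Then $\int Q\to0$ by \eqref{H1} and \eqref{Ie}.

Now let $\tau:=\tau^{\{y+z\}}$ with $z>0$. By \eqref{hit} and Lemma \ref{lem:u}, $\bP_y(\tau<\infty)\geq c$. On $\{t<\tau<\infty\}$ the path visits $y+z$ after time $t$, so \eqref{hit} gives
\[
\bE_y(I_\tau;\tau<\infty)\leq\int f(r)\,u(r-y)\frac{u(y+z-r)}{\Phi'(0)}\,dr\leq C\big(F(y,z)+\alpha\big).
\]
By Markov's inequality, $\{\tau<\infty,\ I_\tau\leq C(F(y,z)+\alpha)\}$ has probability at least $c/2$ after enlarging $C$. With \eqref{stop}, this gives the upper bound in \eqref{med}.

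For the lower bound put $g:=f\one_{(y,y+z)}$ and $V:=I(g)\one_{\{\tau<\infty\}}$. A visit to $y+z$ after time $t$ implies $\tau<\infty$, so
\[
\bE_yV\geq\int_y^{y+z}f(r)\,u(r-y)\frac{u(y+z-r)}{\Phi'(0)}\,dr\geq cF(y,z).
\]
The part of $V$ collected after $\tau$ has mean at most $Ug(y+z)\leq C\alpha$. It therefore exceeds $\sqrt\alpha$ with probability at most $C\sqrt\alpha$. By \eqref{PZ}, for large $n$ the event $\{\tau<\infty,\ I_\tau\geq cF(y,z)-\sqrt\alpha\}$ has probability at least $c$. Apply \eqref{stop} once more.
\end{proof}

By \eqref{med} we can fix $a_0\in(0,1)$ and $c_1,C_1>0$, depending only on $\xi$, such that under \eqref{U} the following hold for large $n$ and all $y,z$:
\begin{align}
|m(y)-m(y+z)|\leq1/4&\quad\text{if $F(y,z)\leq a_0$},\label{m1}\\
c_1F(y,z)\leq\operatorname{sgn}(z)\big(m(y)-m(y+z)\big)\leq C_1F(y,z)&\quad\text{if $F(y,z)>a_0$}.\label{m2}
\end{align}

\begin{proof}[Proof of Proposition \ref{prop:1}(A)]
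\textit{Sufficiency.} Suppose that $D_0(f)\to0$. By \eqref{small}, $\|f\|$ and $\alpha$ tend to $0$. From \eqref{H2}, \eqref{H3} and Minkowski's inequality,
\[
\|H(\cdot+z)-H\|_2^2\leq C\|S(\cdot,z)\|_2^2\leq CG_0(z)\quad\text{for large $n$}.
\]
So $\int Q\to0$ by Lemma \ref{lem:G}. By \eqref{H2} and \eqref{cover} we also have $\sup Q\leq\bE\big(4\wedge C\alpha^2(1+|Z|)^2\big)\to0$. By \eqref{H1} and \eqref{Ie}, both $\int\Gamma$ and $\sup\Gamma$ tend to $0$, and hence so does $\sup(1-|H|^2)$. The same argument applies to $\theta f$ for any $\theta>0$. This proves \eqref{U2}, and hence \eqref{U}. Take $c_n=m(0)$.

\textit{Necessity.} Suppose that $I-c_n\to0$ in $\bP$-probability. Then $|\bE e^{\ii\theta I}|\to1$ for every $\theta$. By Lemma \ref{lem:tv}, $|\bE_ye^{\ii\theta I}|\to1$ uniformly in $y\leq0$. For $y>0$, the strong Markov property gives
\[
1-|\bE e^{\ii\theta I}|\geq\bP(\tau^{\{y\}}<\infty)\big(1-|\bE_ye^{\ii\theta I}|\big)\geq c\big(1-|\bE_ye^{\ii\theta I}|\big).
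\]
So \eqref{U2} and \eqref{U} hold, and Lemma \ref{lem:m} applies. We bound $\bE\,G_0(Z)$ in two parts, taking $n$ large.

If $F(y,z)\leq a_0$, then \eqref{m1} gives $|H(r)-e^{\ii m(y)}|\leq1/2$ for all $r$ between $y$ and $y+z$. Hence $|S(y,z)|\geq F(y,z)/2$. By \eqref{H4},
\begin{equation}\label{part1}
\int\bE\big(F(y,Z)^2;F(y,Z)\leq a_0\big)\,dy\leq C\int Q+C\|f\|^2\to0.
\end{equation}

Call the step $j\geq0$ \textit{bad} if
\[
F(\xi_{\be_j},\xi_{\be_{j+1}}-\xi_{\be_j})>a_0\quad\text{and}\quad I_{\be_{j+1}}-I_{\be_j}\leq c_1a_0/2.
\]
The variable $Y_j:=I_{\be_j}+m(\xi_{\be_j})$ is a conditional median of $I$ given $\mathscr G_j$. By \eqref{m2}, it changes by at least $c_1a_0/2$ in a bad step. By Doob's inequality, with $\bP_y$-probability at least $1-2\varepsilon$ the martingale $\bP_y(|I-m(y)|>\varepsilon\,|\,\mathscr G_j)$ stays below $1/2$. In that case $|Y_j-m(y)|\leq\varepsilon$ for all $j$, so no step is bad.

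This holds for every starting point. By the strong Markov property, the expected number of bad steps is therefore at most $2\varepsilon/(1-2\varepsilon)$. This expectation equals $\pi(y)+U\pi(y)$, where $\pi(y):=\bP_y(\text{step $0$ is bad})$. So $\int\pi\to0$ by \eqref{supU}. By Chebyshev's inequality and \eqref{Ie},
\begin{equation}\label{part2}
\int\bP\big(F(y,Z)>a_0\big)\,dy\leq\int\pi+C\|f\|^2\to0.
\end{equation}
Now \eqref{part1}, \eqref{part2} and Lemma \ref{lem:G} give $D_0(f)\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:1}(B)]
Each of the two conditions in (B) implies $D_0(f)\to0$, so we may assume this. Then \eqref{U}, Lemma \ref{lem:m} and \eqref{part2} are available. We must show that $\gamma m(0)-\int f\to0$ if and only if $D_1(f)\to0$.

For large $n$ define $\ell:=\ii m+\operatorname{Log}(He^{-\ii m})$, using the principal logarithm. Then $e^\ell=H$ and $|\ell-\ii m|\leq6\varepsilon$. Since $0\leq m\leq2Uf$, for fixed $n$ the function $m$ is bounded and $m(\infty)=0$. By Lemma \ref{lem:tv} and \eqref{U}, for large $n$ we have $|m(y)-m(0)|\leq\varepsilon$ for all $y\leq0$.

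Under $\bP_y$ put $\zeta:=\ii I_\be+\ell(y+Z)-\ell(y)$. The Markov property gives $\bE_ye^\zeta=1$, and hence
\begin{equation}\label{ell}
\ell(y)-P\ell(y)=\ii Pf(y)+\bE_y(e^\zeta-1-\zeta).
\end{equation}
Note that $|\operatorname{Re}\zeta|\leq12\varepsilon$. If $F(y,Z)\leq a_0$, then $|\ell(y+Z)-\ell(y)|\leq1/2$ by \eqref{m1}, so this difference is at most $C|H(y+Z)-H(y)|$. Thus
\[
|e^\zeta-1-\zeta|\leq C|\zeta|^2\leq CI_\be^2+C|H(y+Z)-H(y)|^2.
\]
If $F(y,Z)>a_0$, then
\[
\big|e^\zeta-1-\zeta-\ii\big(m(y)-m(y+Z)\big)\big|\leq C(1+I_\be^2).
\]
Take expectations of the two right sides on the respective events and integrate in $y$. The results tend to $0$ by \eqref{Ie}, Lemma \ref{lem:m} and \eqref{part2}. Negative values of $Z$ are negligible too, by \eqref{m2} and
\begin{equation}\label{neg}
\int\bE\big(F(y,Z)^2;Z<0\big)\,dy\leq\|f\|^2\,\bE\big((1+|Z|)^2;Z<0\big)\to0.
\end{equation}

Now integrate \eqref{ell} over $(-M,M)$ and let $M\to\infty$ with $n$ fixed. By \eqref{K} the left side is $K\ell(-M)-K\ell(M)$, and all its limit points lie within $C\varepsilon$ of $\ii\gamma m(0)$. We obtain
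\[
\gamma m(0)-\int f=\int\bE\big(m(y)-m(y+Z);\,Z>0,\,F(y,Z)>a_0\big)\,dy+o(1).
\]
By \eqref{m2}, this tends to $0$ if and only if
\[
\int\bE\big(F(y,Z);\,Z>0,\,F(y,Z)>a_0\big)\,dy\to0.
\]
In view of \eqref{part1} and \eqref{neg}, this is equivalent to $\bE\,G_1(Z)\to0$. Lemma \ref{lem:G} completes the proof.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:1} and Corollaries \ref{cor:1} and \ref{cor:2}}

Put $\delta_h(x):=\varphi(x/h)-\varphi(x)$ and $f_{x,h}:=\omega\one_{(x,\infty)}/\delta_h(x)$. Then $\mathcal D_i(x,h)=D_i(f_{x,h}/\gamma)$, so the tests in Theorem \ref{thm:1} say that
\begin{equation}\label{test}
D_i(f_{x,h})\to0\quad\text{as $x\to\infty$, for every $h>1$}.
\end{equation}
By Lemma \ref{lem:inv} we may replace $X(\Tx-t)$ by $\Lambda(t)$. By Lemma \ref{lem:tv}, events that concern $A$ at levels tending to infinity have asymptotically the same probability under $\bP$ and $\up$.

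\begin{proof}[Proof of Theorem \ref{thm:1}]
\textit{Sufficiency.} Assume \eqref{test} with $i=0$ or $i=1$. Fix $h>1$ and an integer $N\geq1$. Put $x_j:=xh^{j/N}$ and, for $1\leq j\leq N$,
\[
\Delta_j:=\varphi(x_{j-1})-\varphi(x_j),\qquad V_j:=\frac{A(x_{j-1})-A(x_j)}{\Delta_j},\qquad\Delta:=\min_j\Delta_j.
\]
By monotonicity, $D_i(\omega\one_{(hx,\infty)}/\Delta)\leq\max_jD_i(f_{x_j,h^{1/N}})\to0$ as $x\to\infty$. Proposition \ref{prop:1} gives $(A(hx)-a)/\Delta\to0$ in probability, where $a$ is a median of $A(hx)$ if $i=0$, and $a=\varphi(hx)$ if $i=1$.

We have $\bE V_j\to1$ and $\bE V_j^2\leq C$. Since $u(\infty)=1/\gamma$ and $u(-\infty)=0$, \eqref{kac} gives $\bE(V_jV_l)\to1$ for $|j-l|\geq2$. So the variance of $N^{-1}\sum_jV_j$ is at most $C/N+o(1)$. Hence, with probability at least $1-C/N-o(1)$, some $V_j$ is at least $1/2$, and then $A(x)\geq A(hx)+\Delta/2$. Therefore
\begin{equation}\label{sep}
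\liminf_{x\to\infty}\up\big(A(hx)<a+\Delta/4<A(x)\big)\geq1-C/N.
\end{equation}
Compare an arbitrary $t$ with $a+\Delta/4$ and use \eqref{inv}. Since $N$ is arbitrary, we get
\[
\lim_{x\to\infty}\ \sup_{t>0}\ \min\big\{\up(\Lambda(t)>hx),\ \up(\Lambda(t)\leq x)\big\}=0.
\]
Let $v(t)$ be a median of $\Lambda(t)$ under $\up$. It tends to $\infty$ as $t\to0+$. The choice $x=v(t)$ gives $\up(\Lambda(t)>hv(t))\to0$, and $x=v(t)/h^2$ gives $\up(\Lambda(t)\leq v(t)/h^2)\to0$. So $v$ is a speed, and any median of $X(\Tx-t)$ is asymptotic to it.

If $i=1$, then $\varphi(hx)<a+\Delta/4<\varphi(x)$. So \eqref{sep} shows that $\up(A(hx)<\varphi(x))\to1$ and $\up(A(x)>\varphi(hx))\to1$ for every $h>1$. By \eqref{inv}, $\varphi^{-1}$ is a speed.

\textit{Necessity.} Suppose that a speed exists. We claim that for every $\kappa>1$ there are deterministic numbers $t_\kappa(x)$ with
\begin{equation}\label{claim}
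\up\big(A(x)\leq t_\kappa(x)\leq A(x/\kappa)\big)\to1\quad\text{as $x\to\infty$}.
\end{equation}
If $\varphi^{-1}$ is a speed, take $t_\kappa(x):=\varphi(x/\sqrt\kappa)$. Otherwise let $t_\kappa(x)$ be a median of $A(x/\sqrt\kappa)$ under $\up$, which is positive and tends to $0$. The existence of a speed implies that
\[
\sup_{y>0}\ \min\big\{\up(\Lambda(t)\leq y),\ \up(\Lambda(t)>\sqrt\kappa\,y)\big\}\to0\quad\text{as $t\to0+$}.
\]
For $t=t_\kappa(x)$ we have $\up(\Lambda(t)\leq x/\sqrt\kappa)\geq1/2$, so $\up(A(x)>t)\to0$. For $t<t_\kappa(x)$ we have $\up(\Lambda(t)>x/\sqrt\kappa)\geq1/2$, so $\up(A(x/\kappa)\leq t)\to0$ uniformly in such $t$. This proves \eqref{claim}.

Fix $h>1$ and a sequence $x_n\to\infty$. Given $N$, put $\kappa:=h^{1/N}$. The numbers $\delta_\kappa(x_n\kappa^{-j})$, $0\leq j<N$, add up to $\delta_h(x_n)$. So one of the points $x_n'=x_n\kappa^{-j}$ satisfies $\delta_\kappa(x_n')\leq\delta_h(x_n)/N$. Since $\bE\big(A(x_n'/\kappa)-A(x_n')\big)\leq C\delta_\kappa(x_n')$, \eqref{claim} and Markov's inequality give
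\[
\limsup_{n\to\infty}\bP\big(|A(x_n')-t_\kappa(x_n')|>N^{-1/2}\delta_h(x_n)\big)\leq CN^{-1/2}.
\]
Let $N=N_n\to\infty$ slowly enough. We obtain points $x_n'\in[x_n/h,x_n]$ and constants $t_n$ with
\[
\big(A(x_n')-t_n\big)/\delta_h(x_n)\to0\quad\text{in $\bP$-probability}.
\]
If $\varphi^{-1}$ is a speed, then $|t_n-\varphi(x_n')|\leq\delta_h(x_n)/N_n$, so $t_n$ may be replaced by $\varphi(x_n')$. Apply Proposition \ref{prop:1} to $f_n:=\omega\one_{(x_n',\infty)}/\delta_h(x_n)$. It gives $D_0(f_n)\to0$ in general, and $D_1(f_n)\to0$ if $\varphi^{-1}$ is a speed. Since $f_{x_n,h}\leq f_n$, \eqref{test} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:1}]
Fix $h>1$ and let $f=f_{x,h}$. By \eqref{PI}, $\delta_h(x)\asymp\varphi(x/h)$ as $x\to\infty$. So $\int f$ stays bounded, and \eqref{c1} for this $h$ is equivalent to $\alpha\to0$. By \eqref{small}, this is necessary for $D_0(f)\to0$. It is sufficient for $D_1(f)\to0$ by dominated convergence, because $\int z\,\Pi_*(dz)<\infty$ and
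\[
G_1(z)\leq\big(1\wedge(1+z)\alpha\big)\int F(y,z)\,dy=\big(1\wedge(1+z)\alpha\big)\,z\int f.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:2}]
By \eqref{cover}, condition \eqref{c2} says that $\|f_{x,h}\|\to0$ for every $h>1$. This is necessary by \eqref{small}. The converse follows from $D_1(f)\leq\|f\|^2\int(1+z)^2\,\Pi_*(dz)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:2}}\label{sec:as}

We first prove a result for weights of order $1/y$. For $f(y)=1/y$ it is essentially the Seneta--Heyde theorem of \cite{Grey74}, whose proof relies on the branching property. Here Lemma \ref{lem:u} takes the place of that property. Put $y_0:=1\vee(2/p)$.

\begin{lem}\label{lem:SH}
Let $f\geq0$ vanish on $(-\infty,1)$ and satisfy $\int_j^{j+1}f\leq1/j$ for all integers $j\geq1$. Then
\[
B_*(x):=I(f\one_{(y_0,x]})-\int_{y_0}^x\frac{f(y)}{\gamma_*(y)}\,dy
\]
has a finite limit as $x\to\infty$, $\bP$-almost surely.
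\end{lem}

\begin{proof}
For $y\geq1$ and an interval $J\subset[y,\infty)$ of length $|J|$, we have
\begin{equation}\label{J}
\int_Jf\leq4(1+|J|)/y.
\end{equation}
For $x\geq1$ and $v\geq0$ put
\[
\Theta_x(v):=\int_x^\infty f(r)\frac{1+r\wedge v}{r\vee v}\,dr.
\]
Summing over unit intervals, separately below and above $v$, shows that $\Theta_x(v)\leq C$. Consequently $\Theta_x(v)\to0$ as $x\to\infty$, for each $v$.

Let $B(x):=I(f\one_{[1,x]})-\int_1^xfu$, which has mean zero. By \eqref{kac}, for $x'>x$ the variance of $B(x')-B(x)$ equals
\[
2\iint_{x<r<s\leq x'}f(r)f(s)\Big(u(r)\big(u(s-r)-u(s)\big)+u(s)u(r-s)\Big)\,dr\,ds.
\]
We have $|u(s-r)-u(s)|\leq|k|((s-r,s])$. For fixed $r,v>0$, the conditions $s>r$ and $v\in(s-r,s]$ confine $s$ to $[r\vee v,r+v)$, an interval of length $r\wedge v$. By \eqref{J} and \eqref{hit}, the variance is therefore at most
\[
C\int_{(0,\infty)}\Theta_x(v)\,|k|(dv)+\frac Cx,
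\]
which tends to $0$. So $B(x)$ converges in $L^2$ to a variable $B(\infty)$.

Next let $\tau:=\tau_x^+$ and $Y:=\xi_\tau\geq x$, and let $(\mathscr F_t)$ be the usual filtration of $\xi$. The strong law of large numbers gives $Y/x\to1$ almost surely. For $x'>x$, the strong Markov property gives
\begin{align*}
\bE\big(B(x')\,|\,\mathscr F_\tau\big)-B(x)
={}&\int_1^xf(r)u(r-Y)\,dr-\int_\tau^\infty(f\one_{[1,x]})(\xi_t)\,dt\\
&+\int_x^{x'}f(r)\big(u(r-Y)-u(r)\big)\,dr.
\end{align*}
The first two integrals are nonnegative, and each has mean at most $C\int_1^xf(r)e^{-p(x-r)}dr\leq C/x$. So they tend to $0$ almost surely along $x=n^2$. By \eqref{J}, the third is bounded in absolute value by
\[
\int|k|(dv)\int_{[v,v+Y)\cap(x,\infty)}f\leq\frac4x\int\Big(1+Y\wedge(|v|+Y-x)\Big)\,|k|(dv).
\]
This bound does not depend on $x'$, and it tends to $0$ almost surely by dominated convergence. Letting $x'\to\infty$, we conclude that $\bE(B(\infty)|\mathscr F_{\tau_{n^2}^+})-B(n^2)\to0$ almost surely. By martingale convergence, $B(n^2)$ converges almost surely. Both terms in $B(x)$ are monotone in $x$, and $\int_{n^2}^{(n+1)^2}fu\leq C/n$. So $B(x)$ converges almost surely.

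It remains to replace $u$ by $1/\gamma_*$. By Lemma \ref{lem:u}, for $y\geq y_0$,
\[
u(y)-\frac1{\gamma_*(y)}=\int\big(\one_{\{v\leq y\}}-e^{-v/y}\big)\,k(dv).
\]
On $(-\infty,0)$ we have $k(dv)=p\Phi'(0)e^{pv}dv$, so this range contributes $O(1/y)$. For $v\geq0$ the integrand is at most $(v\wedge y)/(v\vee y)$ in absolute value. Hence
\[
\int_{y_0}^\infty f(y)\Big|u(y)-\frac1{\gamma_*(y)}\Big|\,dy\leq C+\int_{[0,\infty)}\Theta_1(v)\,|k|(dv)<\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
For $y\geq1$ put $b(y):=\sup_{j\geq\lfloor y\rfloor}j\int_j^{j+1}\omega$, where $j$ runs over integers. By \Hs, this is a finite, positive, nonincreasing step function, and $f:=(\omega/b)\one_{[1,\infty)}$ satisfies
\[
c/j\leq\int_j^{j+1}f\leq1/j\quad\text{for all $j\geq1$}.
\]
Let $B_*$ be as in Lemma \ref{lem:SH}. For $x\geq y_0$ we have $A(x)-\varphi_*(x)=\int_{(x,\infty)}b\,dB_*$. Summation by parts gives, $\bP$-almost surely,
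\begin{equation}\label{abel}
|A(x)-\varphi_*(x)|\leq b(x)\sup_{y\geq x}|B_*(y)-B_*(x)|=o(b(x)).
\end{equation}

Fix $h>1$. There is $c_h>0$ with $\gamma^{-1}\int_{x/h}^xf\geq c_h$ for large $x$. Since $b$ is nonincreasing and $\gamma_*\leq\gamma$,
\begin{equation}\label{gap}
\varphi_*(x/h)-\varphi_*(x)\geq\varphi(x/h)-\varphi(x)\geq c_hb(x)\quad\text{for large $x$}.
\end{equation}
By Lemma \ref{lem:SH} we also have, almost surely,
\[
A(x/h)-A(x)\geq b(x)\,I(f\one_{(x/h,x]})\geq(c_h-o(1))\,b(x).
\]
Combining these bounds with \eqref{abel}, we find that $\bP$-almost surely
\[
A(x)<\varphi_*(x/h)\quad\text{and}\quad A(x/h)>\varphi_*(x)\quad\text{for all large $x$}.
\]
By \eqref{inv}, and since $h$ is arbitrary, $\Lambda(t)/\varphi_*^{-1}(t)\to1$ $\bP$-almost surely. This event belongs to every $\mathscr A_x$, so by Lemma \ref{lem:tv} it also has $\up$-probability one. Lemma \ref{lem:inv} gives the first assertion.

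For the second assertion, note that $\varphi\leq\varphi_*$. So it suffices to show that $\varphi_*(x)\leq\varphi(x/h)$ for every $h>1$ and all large $x$. Under \eqref{PI} this follows from $\varphi_*\sim\varphi$.

Suppose instead that $\int_1^\infty z\log z\,\Pi(dz)<\infty$. Since $\int_1^\infty(1-e^{-z/y})y^{-1}dy\leq C\log(1+z)$, \eqref{gam} gives $\int^\infty(\gamma-\gamma_*(y))y^{-1}dy<\infty$. As $\gamma-\gamma_*$ is nonincreasing,
\[
\varphi_*(x)-\varphi(x)\leq Cb(x)\sum_{j\geq\lfloor x\rfloor}\frac{\gamma-\gamma_*(j)}{j}=o(b(x)),
\]
and \eqref{gap} completes the proof.
\end{proof}

\end{document}
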